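\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}. }
\newcommand{\rem}[1]{\par\medskip\noindent\textit{#1}. }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{A Short Proof of the Limit Theorems\\ for Height Fluctuations\\ in Oriented Digital Boiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravner, Tracy and Widom found the limiting distribution of the height
$h_t(x)$ of oriented digital boiling in four regimes. In the principal one
it is the Fredholm determinant of the Airy kernel. We derive all four
limit theorems directly from the growth rule. A row operation expresses
the distribution of $h_t(x)$ through a corner of the Krawtchouk matrix.
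The entries of this matrix satisfy a local limit theorem with the Airy
function in place of the Gaussian, whose proof needs only Taylor's
formula, the inequality $1+y\le e^y$ and dominated convergence.
No tableaux, Toeplitz determinants, transition probabilities or steepest
descent curves are used.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Johansson~\cite{jShape} it has been known that the
fluctuations of certain growing interfaces obey the laws of random matrix
theory. One of the first examples was \textit{oriented digital boiling}
(ODB), which is equivalent to a first-passage model of
Sepp\"al\"ainen~\cite{sepp}. Its state is a height function $h_t(x)$ and
its only parameter is a probability $p$. With $p_c:=1-x/t$, Gravner, Tracy
and Widom~\cite{gtw} determined the behavior of $h_t(x)$ as $t\to\infty$
in four cases:
\begin{enumerate}
\item \textit{GUE Universal Regime}: $p<p_c<1$. The fluctuations have order
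$t^{1/3}$ and the Tracy--Widom law $F_2$ of~\cite{tw}. (For the
first-passage model this is due to Johansson~\cite{jDiscrete}.)
\item \textit{Critical Regime}: $p_c\sim p$. The fluctuations have order one.
\item \textit{Deterministic Regime}: $p_c<p$. The fluctuations disappear.
\item \textit{Finite $x$ GUE Regime}: $x$ fixed. The fluctuations have order $t^{1/2}$.
\end{enumerate}
Precise statements open \S3. The purpose of this paper is to give them a
short proof.

The earlier proofs of the first and main result consist of an exact
formula and its asymptotic analysis. In~\cite{gtw} the formula comes from
a last passage property, the dual RSK algorithm, Gessel's theorem and the
Borodin--Okounkov identity, and the analysis takes seven lemmas on
steepest descent curves. In~\cite{jDiscrete} Young tableaux lead to the
Krawtchouk ensemble, whose Airy limit is also treated in~\cite{jArctic}.

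A more elementary route begins with determinantal transition probabilities
of the kind discovered by Sch\"utz~\cite{schutz}; see also
\cite{dw,mr,warren}. R\'akos and Sch\"utz~\cite{rs} sum these over final
states, for the particle system of \S2.1 below, transform the result into
the Meixner ensemble, and then quote the asymptotics of~\cite{jShape}.
For geometric last passage percolation Johansson~\cite{jMarkov} proves a
one-step determinant formula and a convolution identity, sums over final
states, and biorthogonalizes to reach a Fredholm determinant.
Sepp\"al\"ainen's notes~\cite{seppNotes} follow this Markov chain approach
through to the limit theorem. These are the arguments closest to ours.

We shorten both halves of the proof. For the exact formula we never find
the law of the particle system. We follow the expectation of a single
determinant, on which the interaction between the particles acts as a row
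operation (Lemma~1). This determinant can be chosen to be the indicator of
the event of interest, so there are no final states to sum over.

The resulting formula involves one matrix, which is its own inverse, and so
a single asymptotic estimate suffices (Lemma~3). After normalization the
entries look like the point probabilities of a sum of Bernoulli variables,
except that some of the success probabilities are negative. The textbook
bound for a Bernoulli characteristic function does not use positivity. It
controls the integrand on a whole circle and for all the relevant entries
at once, so neither the contour nor the range of indices has to be cut
into pieces. Regimes 2--4 then follow from the same formula and classical
facts about the binomial distribution.

Several ingredients are borrowed. Determinants of successive differences,
and the cancellation between adjacent rows, underlie
\cite{schutz,warren,jMarkov}, and our choice of polynomials in \S2.3
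parallels the biorthogonalization in~\cite{jMarkov}. Checking a
distribution function against the backward equation was done for
continuous time exclusion by Nica, Quastel and Remenik~\cite{nqr}.
Airy functions occur in local limit theorems for signed measures in
\cite{greville,rsc}. Integrating over a circle at distance of order
$t^{-1/3}$ from a double saddle point is a standard device, as
in~\cite{jShape}. The passage from matrices to Hilbert--Schmidt kernels is
the one used in~\cite{gtw}. Finally, we obtain the critical limit in the
form of a finite GUE probability, an identification made for $p=1/2$ by
Rahman~\cite{rahman}.

\section{The Growth Model and Its Distribution Function}

\subsection{Oriented Digital Boiling}

Fix $0<p<1$ and put $q=1-p$. Let $\epsilon_{x,t}$, for
$x,t\in\Z_+=\{0,1,\ldots\}$, be independent, equal to $1$ with probability
$p$ and to $0$ otherwise. The growth rule of ODB is
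\begin{equation}\label{rule}
h_{t+1}(x)=\max\{h_t(x-1),\;h_t(x)+\epsilon_{x,t}\},
\end{equation}
with $h_0(0)=0$, $h_0(x)=-\infty$ for $x>0$, and $h_t(-1)=-\infty$.
It follows that $h_t(x)=-\infty$ for $t<x$ and that $h_x(x)=0$.

Fix $0\le x\le t$ and set $m=t-x$. For $0\le i\le x$ and $r\in\Z_+$ define
\[ Y_i(r)=r-h_{r+x-i}(x-i),\qquad\text{so that}\qquad Y_0(m)=t-x-h_t(x). \]
Then $Y_i(0)=0$, and with $Y_{x+1}=\infty$ the rule (\ref{rule}) reads
\begin{equation}\label{chain}
Y_i(r+1)=\min\{Y_i(r)+\omega_i(r),\;Y_{i+1}(r+1)\}.
\end{equation}
Here the $\omega_i(r)=1-\epsilon_{x-i,\,r+x-i}$ are independent and equal
$1$ with probability $q$. We see from (\ref{chain}) that
$Y_0(r)\le\cdots\le Y_x(r)$ and, by downward induction on $i$, that
$Y_i(r+1)\ge Y_i(r)$. Hence at each step either
$Y_i(r+1)=Y_i(r)+\omega_i(r)$, or else particle $i$ is \textit{blocked}:
\begin{equation}\label{blocked}
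\omega_i(r)=1\quad\text{and}\quad Y_i(r+1)=Y_{i+1}(r+1)=Y_i(r).
\end{equation}

\subsection{Blocking as a Row Operation}

Let $f$ be a function on $\Z_+$ whose values are row vectors of length
$x+1$. Write
\[ Df(k)=f(k+1)-f(k),\qquad Tf(k)=pf(k)+qf(k+1), \]
so that $T=I+qD$. For $y=(y_0,\ldots,y_x)\in\Z_+^{x+1}$ let $U_f(y)$ be
the determinant with rows
\[ f(y_0),\ Df(y_1),\ \ldots,\ D^xf(y_x). \]

\head{Lemma 1} For every $f$ we have $E\,U_f(Y(m))=U_{T^mf}(0)$.

\head{Proof} Abbreviate $y=Y(r)$, $y'=Y(r+1)$ and $\omega=\omega(r)$.
If particle $i$ is not blocked then $D^if(y_i+\omega_i)=D^if(y_i')$.
If it is blocked then $i<x$ and, by (\ref{blocked}),
\[ D^if(y_i+\omega_i)=D^if(y_i')+D^{i+1}f(y_{i+1}'). \]
So the two matrices differ by a unit triangular factor, and
$U_f(y')=U_f(y+\omega)$. Given $y$, the rows $D^if(y_i+\omega_i)$ are
independent with means $D^iTf(y_i)$. By multilinearity,
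$E\,U_f(Y(r+1))=E\,U_{Tf}(Y(r))$. Apply this $m$ times.\done

\subsection{The Krawtchouk Matrix}

Let $[z^k]$ denote the coefficient of $z^k$, put $\lambda=q/p$, and define
\begin{equation}\label{R}
R_{jk}=p^{t/2}\,[z^k]\,(1+\lambda z)^{t-j}(1-z)^j,\qquad 0\le j,k\le t.
\end{equation}
The following properties are classical (see \cite[Ch.~5]{ms}). The third
is not needed for the universal regime.

\head{Lemma 2}
(i) $R^2=I$.
(ii) $R_{kj}=P_j(k)$, where $P_j$ is a polynomial of degree at most $j$.
(iii) $\mu_jR_{jk}=\mu_kR_{kj}$, where $\mu_k=\binom tk q^kp^{t-k}$.

\head{Proof} In the basis $X^{t-j}Z^j$ of the forms of degree $t$, the
matrix $R$ represents the substitution
$(X,Z)\mapsto\sqrt p\,(X+\lambda Z,\,X-Z)$. This is an involution because
$p(1+\lambda)=1$, which gives (i). For (ii) take
$P_j(k)=p^{t/2}\sum_{a=0}^j(-1)^a\lambda^{j-a}\binom{t-k}{j-a}\binom ka$.
For (iii) observe that
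$\sum_{j,k}\mu_jR_{jk}w^jz^k=p^{t/2}(p+qz+qw-qzw)^t$ is symmetric in $z$
and $w$.\done

For $0\le n,d\le t+1$ define
\begin{equation}\label{G}
G_t(n,d)=\det\Big(\delta_{ij}-\sum_{k<d}R_{ik}R_{kj}\Big)_{0\le i,j<n}
=\det\Big(\sum_{k\ge d}R_{ik}R_{kj}\Big)_{0\le i,j<n}.
\end{equation}
The two expressions agree by Lemma 2(i).

\head{Proposition} For $0\le x\le t$ and $0\le d\le t+1$,
\begin{equation}\label{exact}
\pr\big(h_t(x)\le t-x-d\big)=G_t(x+1,d).
\end{equation}

\head{Proof} Take $f(k)=(P_0(k),\ldots,P_x(k))$ for $k\ge d$ and $f(k)=0$
for $k<d$. Suppose $y_0\le\cdots\le y_x$. If $y_0<d$, the first row of
$U_f(y)$ vanishes. If $y_0\ge d$, the entries are $D^iP_j(y_i)$, and these
are zero for $i>j$ and constant for $i=j$. Thus
$U_f(y)=C\,\mathbf 1\{y_0\ge d\}$ with $C$ independent of $d$, and
Lemma~1 gives
\[ C\,\pr(Y_0(m)\ge d)=\det\big(T^mD^if(0)\big)_{0\le i\le x}. \]
The operator $T^{t-i}D^i=T^mD^i(I+qD)^{x-i}$ is $T^mD^i$ plus a
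combination of the $T^mD^{i'}$ with $i<i'\le x$. We may therefore replace
row $i$ by
\[ T^{t-i}D^if(0)=(-1)^ip^{t/2-i}\sum_kR_{ik}f(k). \]
This equality is (\ref{R}) with $z$ read as the shift operator, for then
$T=p(1+\lambda z)$ and $D=z-1$. By Lemma 2(ii) and (\ref{G}) we get
$G_t(x+1,d)=C'\,\pr(Y_0(m)\ge d)$ with $C'$ independent of $d$.
Setting $d=0$ shows that $C'=1$.\done

Since $\det(I-AB)=\det(I-BA)$ for rectangular matrices,
\begin{equation}\label{dual}
G_t(n,d)=G_t(d,n).
\end{equation}
This is the particle-hole symmetry of the exclusion process
(cf.~\cite{rs}); related dualities appear in~\cite{bo}.

\section{Limit Theorems}

We first recall the limit laws. The Tracy--Widom distribution
function~\cite{tw} is $F_2(s)=\det(I-K_s)$, where $K_s$ is the operator on
$L^2(0,\infty)$ with the Airy kernel
\[ K_s(a,a')=\int_0^\infty\Ai(s+a+b)\,\Ai(s+b+a')\,db, \]
and
\begin{equation}\label{airy}
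\Ai(a)=\frac1{2\pi}\int_{-\infty}^\infty e^{\zeta^3/3-a\zeta}\,dy,
\qquad\zeta=1+\I y.
\end{equation}
Let $\nu$ be the standard normal law and $\phi_0,\phi_1,\ldots$ its
orthonormal polynomials. In the normalization of~\cite{gtw}, the largest
eigenvalue of the $n\times n$ GUE has distribution function~\cite{mehta}
\[ F_n^{GUE}(s)=\det\Big(\int_{-\infty}^s\phi_i\phi_j\,d\nu\Big)_{0\le i,j<n}. \]

\head{Theorem} Fix $p\in(0,1)$ and $s\in\mathbf R$, write
$\sigma=\sqrt{pq}$ and $p_c=1-x/t$, and let $t\to\infty$.
\begin{enumerate}
\item[(1)] \textit{GUE Universal Regime}: Suppose $p_c$ is fixed in
$(p,1)$, or merely stays in a compact subset of $(p,1)$. Put
\begin{align*}
c_1&=2p_cp-p+2\sqrt{pq\,p_c(1-p_c)},\\
c_2&=(p_c(1-p_c))^{1/6}(pq)^{1/2}
\left[\left(1+\sqrt{\frac{q(1-p_c)}{p\,p_c}}\right)
\left(\sqrt{\frac{p_c}{1-p_c}}-\sqrt{\frac pq}\right)\right]^{2/3}.
\end{align*}
Then
\[ \pr\left(\frac{h_t(x)-c_1t}{c_2\,t^{1/3}}<s\right)\to F_2(s). \]
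\item[(2)] \textit{Critical Regime}: If $x=qt-s\sigma\sqrt t+o(\sqrt t)$
and $\Delta\in\Z_+$ is fixed, then
\[ \pr\big(h_t(x)-(t-x)\le-\Delta\big)\to F_\Delta^{GUE}(s). \]
\item[(3)] \textit{Deterministic Regime}: If $p_c\in[0,p)$ is fixed, then
$\pr(h_t(x)=p_ct)\to1$ exponentially fast.
\item[(4)] \textit{Finite $x$ GUE Regime}: If $x$ is fixed, then
\[ \pr\left(\frac{h_t(x)-pt}{\sigma\sqrt t}<s\right)\to F_{x+1}^{GUE}(s). \]
\end{enumerate}

In (1) and (4) the limits are continuous distribution functions, so the
convergence is automatically uniform in $s$. The critical regime
of~\cite{gtw} is the case $s=0$ of~(2).

\subsection{GUE Universal Regime}

\subsubsection{Normalization}

Define angles $0<\alpha<\gamma<\pi/2$ and $\beta$ by
\[ p=\cos^2\gamma,\qquad p_c=\cos^2\alpha,\qquad\alpha+\beta=\gamma. \]
Both $\alpha$ and $\beta$ stay in a compact subset of $(0,\gamma)$, and
all estimates below are uniform on such a set. \textit{A hat over a
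quantity means that $\alpha$ and $\beta$ have been interchanged.} Thus
$x=t\sin^2\alpha$ and $\hat x=t\sin^2\beta$.

We have $c_1=\cos\gamma\,\cos(2\alpha-\gamma)=\cos^2\alpha-\sin^2\beta$.
The square bracket in $c_2$ equals
$(1+\tan\alpha\tan\gamma)(\cot\alpha-\cot\gamma)
=2\sin2\beta/(\sin2\alpha\,\sin2\gamma)$. So, with $\ell=c_2t^{1/3}$,
\begin{equation}\label{consts}
c_1t=t-x-\hat x,\qquad
c_2^3=\frac{\sin2\gamma\,\sin^22\beta}{4\sin2\alpha},\qquad
\frac{\ell}{\hat\ell}=\frac{\sin2\beta}{\sin2\alpha}.
\end{equation}
Next define $u$ and $v$ by
\begin{align*}
u&=\frac{\sin\beta\sin\gamma}{\cos\alpha},&
1-u&=\frac{\cos\beta\cos\gamma}{\cos\alpha},\\
v&=-\frac{\sin\beta\cos\gamma}{\sin\alpha},&
1-v&=\frac{\cos\beta\sin\gamma}{\sin\alpha},
\end{align*}
where the second column follows from the first because
$\alpha=\gamma-\beta$. The addition formulas also give
\begin{equation}\label{uv}
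\begin{gathered}
u\cos^2\alpha+v\sin^2\alpha=\sin^2\beta,\qquad
u-v=\frac{\sin2\beta}{\sin2\alpha},\\
u(1-u)\cos^2\alpha=-v(1-v)\sin^2\alpha=\tfrac14\sin2\beta\,\sin2\gamma.
\end{gathered}
\end{equation}
Set
\[ B_{jk}=[z^k]\,(1-u+uz)^{t-j}(1-v+vz)^j. \]
Formally, row $j$ of $B$ is the law of a sum of $t$ Bernoulli variables,
although $v<0$. By (\ref{uv}), row $x$ has mean $\hat x$ and variance
zero. This is the reason for the choice of $u$ and $v$, and for the
exponent $1/3$.

Let $\rho=\tan\beta/\tan\gamma$. Since $\lambda=\tan^2\gamma$,
\[ 1+\lambda\rho z=\frac{1-u+uz}{1-u},\qquad
1-\rho z=\frac{1-v+vz}{1-v},\qquad\frac{1-u}{1-v}=\hat\rho. \]
Replacing $z$ by $\rho z$ in (\ref{R}) therefore gives
\[ R_{jk}=\Big(\frac{\cos\alpha}{\cos\beta}\Big)^t\,\hat\rho^{\,j}\rho^{-k}B_{jk}. \]
As $R$ depends only on $\gamma$ and $t$, the same holds with $\alpha$ and
$\beta$ interchanged. Hence
$R_{ik}R_{kj}=\hat\rho^{\,i-j}B_{ik}\hat B_{kj}$, and
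\begin{equation}\label{GB}
G_t(n,d)=\det\Big(\delta_{ij}-\sum_{k<d}B_{ik}\hat B_{kj}\Big)_{0\le i,j<n}.
\end{equation}

\subsubsection{A Local Limit Theorem}

For integers $0\le j,k\le t$ write
\[ \xi=(x-j)/\hat\ell,\qquad\eta=(\hat x-k)/\ell. \]

\head{Lemma 3} (i) Given $A$ there is a $C$ such that, for large $t$,
\[ |\ell B_{jk}|\le Ce^{-(\xi+\eta)/2}\qquad\text{whenever }\xi,\eta\ge-A. \]
(ii) If $t\to\infty$ and $(\xi,\eta)\to(\xi_0,\eta_0)\in\mathbf R^2$, then
$\ell B_{jk}\to\Ai(\xi_0+\eta_0)$.

\noindent Both statements also hold for $\hat\ell\hat B_{kj}$.

\head{Proof} We shall not use that $x$ is an integer, so the last
assertion follows from the others by interchanging $\alpha$ and $\beta$.

The number $B_{jk}$ is the mean of
$g(z)=z^{-k}(1-u+uz)^{t-j}(1-v+vz)^j$ over any circle about $0$. Taking
the radius $e^{-1/\ell}$ we have
\begin{equation}\label{cauchy}
\ell B_{jk}=\frac1{2\pi}\int_{-\pi\ell}^{\pi\ell}g(e^{-\zeta/\ell})\,dy,
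\qquad\zeta=1+\I y.
\end{equation}
For $a=u,v$ the function $L_a(w)=\log(1-a+ae^w)$ is analytic in a fixed
disc about $0$, where
\begin{gather*}
L_a(w)=aw+a(1-a)\frac{w^2}2+a(1-a)(1-2a)\frac{w^3}6+O(w^4),\\
L_a''(w)=\frac{a(1-a)e^w}{(1-a+ae^w)^2}.
\end{gather*}
In this disc $g(e^w)=e^{\Lambda(w)}$ with $\Lambda=(t-j)L_u+jL_v-kw$.
Substituting $j=x-\xi\hat\ell$ and $k=\hat x-\eta\ell$, and using
(\ref{consts}) and (\ref{uv}), we find
\begin{equation}\label{Lambda}
\Lambda(w)=\ell^3\,\Phi(w)+\xi\ell\,\Psi(w)+\eta\ell\,w,
\end{equation}
where
\begin{align*}
\Phi(w)&=\frac{L_u(w)\cos^2\alpha+L_v(w)\sin^2\alpha-w\sin^2\beta}{c_2^3}
=-\frac{w^3}3+O(w^4),\\
\Psi(w)&=\frac{L_u(w)-L_v(w)}{u-v}=w+O(w^2).
\end{align*}
For real $w$ in the disc $\Psi''(w)>0$, because $v<0<u<1$. So at
$w=-1/\ell$, for all $\xi,\eta\ge-A$ and large $t$,
\begin{equation}\label{twobounds}
\begin{aligned}
\Lambda(w)&=O(1)-\xi\,\big(1+O(\ell^{-1})\big)-\eta\;\le\;C_0-(\xi+\eta)/2,\\
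\Lambda''(w)&=2\ell^2+O(\ell)+\xi\ell\,\Psi''(w)\;\ge\;\ell^2.
\end{aligned}
\end{equation}

Now comes the one global estimate. For $w=-1/\ell$ and every real
$\theta$, whatever the sign of $a$,
\[ \left|\frac{1-a+ae^{w+\I\theta}}{1-a+ae^w}\right|^2
=1-2L_a''(w)(1-\cos\theta)\le e^{-2L_a''(w)(1-\cos\theta)}. \]
Multiplying over the $t$ linear factors of $g$ gives
\[ |g(e^{w+\I\theta})|\le e^{\Lambda(w)-\Lambda''(w)(1-\cos\theta)}. \]
Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, it follows from
(\ref{twobounds}) that the integrand in (\ref{cauchy}) is at most
\[ e^{C_0-(\xi+\eta)/2}\,e^{-2y^2/\pi^2} \]
in absolute value. This proves (i). In case (ii), (\ref{Lambda}) shows
that for each fixed $y$ the integrand tends to
$e^{\zeta^3/3-(\xi_0+\eta_0)\zeta}$. Dominated convergence and
(\ref{airy}) finish the proof.\done

\subsubsection{Convergence of the Determinant}

We use two standard facts~\cite[Chs.~2, 3]{simon}. The trace norm of a
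product of two operators is at most the product of their Hilbert--Schmidt
norms, and $\det(I-K)$ is a continuous function of $K$ in trace norm.

Put $d=\lfloor\hat x-s\ell\rfloor+1$, which lies between $0$ and $t$ for
large $t$. By (\ref{consts}) and the Proposition,
\[ \pr\big(h_t(x)<c_1t+s\ell\big)=G_t(x+1,d). \]
For $a,b>0$ let $j(a)=x-\lfloor\hat\ell a\rfloor$ and
$k(b)=d-1-\lfloor\ell b\rfloor$. Define kernels on $(0,\infty)$ by
\[ M_t(a,b)=\ell B_{j(a),k(b)},\qquad N_t(b,a)=\hat\ell\hat B_{k(b),j(a)}, \]
both being $0$ when an index is negative. The functions
$\hat\ell^{1/2}\mathbf 1\{j(a)=j\}$, $0\le j\le x$, are orthonormal. The
operator $M_tN_t$ acts on their span by the matrix
$(\sum_{k<d}B_{ik}\hat B_{kj})$ and vanishes on its orthogonal
complement. So by (\ref{GB}),
\[ G_t(x+1,d)=\det(I-M_tN_t). \]

For the indices $j(a)$ and $k(b)$ we have $\xi=a+O(t^{-1/3})$ and
$\eta=s+b+O(t^{-1/3})$, uniformly in $a$ and $b$. By Lemma~3 both kernels
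tend pointwise to $\Ai(s+a+b)$ and are bounded by a constant times
$e^{-(a+b)/2}$. They therefore converge in Hilbert--Schmidt norm. Hence
$M_tN_t\to K_s$ in trace norm and $G_t(x+1,d)\to F_2(s)$. This proves
part~(1).\done

\subsection{Critical Regime}

When one argument of $G_t$ is fixed, the ordinary central limit theorem is
enough. Let $S$ be a binomial random variable with $\pr(S=k)=\mu_k$.

\head{Lemma 4} If $n$ is fixed and $(qt-d)/(\sigma\sqrt t)\to s$, then
$G_t(n,d)\to F_n^{GUE}(s)$.

\head{Proof} By Lemma 2 we have
$R_{ik}R_{kj}=\mu_i^{-1}\mu_kP_i(k)P_j(k)$ and
$E[P_i(S)P_j(S)]=\mu_i\delta_{ij}$. So $P_0,\ldots,P_{n-1}$ is a basis of
the polynomials of degree less than $n$, and
\[ G_t(n,d)=\frac{\det\big(E[P_i(S)P_j(S);\,S\ge d]\big)_{0\le i,j<n}}
{\det\big(E[P_i(S)P_j(S)]\big)_{0\le i,j<n}}. \]
This ratio is the same for every basis. We may thus replace $P_j(S)$ by
$\phi_j(W)$, where $W=(qt-S)/(\sigma\sqrt t)$. The law of $W$ tends to
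$\nu$ and each of its moments stays bounded. So the new numerator tends to
$F_n^{GUE}(s)$ and the new denominator to $1$.\done

By (\ref{exact}) and (\ref{dual}) the probability in part~(2) equals
$G_t(\Delta,x+1)$. Since $(qt-x-1)/(\sigma\sqrt t)\to s$, Lemma~4 proves
part~(2).

\rem{Remark} For $s=0$ the limit is written in~\cite{gtw} as
$\det(\delta_{jk}-K(j,k))_{0\le j,k<\Delta}$. After the reflection formula
for $\Gamma$ is applied, the entries there are
\[ K(j,k)=\frac12\sum_{0\le l\le(\Delta-1-k)/2}
\frac{(-1)^l}{l!\;\Gamma(1-l+(j-k)/2)}. \]
To recover this form, use the Hermite polynomials
\[ \mathit{He}_a(y)=\sqrt{a!}\,\phi_a(y)
=a!\sum_{0\le l\le a/2}\frac{(-1)^l\,y^{a-2l}}{l!\,2^l\,(a-2l)!} \]
and the integral
\[ \int_0^\infty\frac{y^r}{r!}\,\mathit{He}_b(y)\,d\nu(y)
=\frac{2^{(b-r)/2-1}}{\Gamma(1+(r-b)/2)}. \]
(Integration by parts lowers $r$ and $b$ by one, which reduces this to the
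elementary cases $r=0$ and $b=0$.) With $a=\Delta-1-k$ and $b=\Delta-1-j$
they give
\[ \int_0^\infty\phi_a\phi_b\,d\nu
=\left(\frac{a!\,2^{-a}}{b!\,2^{-b}}\right)^{1/2}K(j,k). \]
The factor in front is a diagonal conjugation, so
$\det(I-K)=F_\Delta^{GUE}(0)$.

\subsection{Deterministic Regime}

We always have $h_t(x)\le t-x=p_ct$, since $Y_0(m)\ge0$. Also $t-h_t(0)$
has the law of $S$, by (\ref{rule}). So (\ref{exact}) and (\ref{dual})
give
\[ \pr\big(h_t(x)\ne p_ct\big)=G_t(x+1,1)=G_t(1,x+1)=\pr(S>x). \]
Here $x-E(S)=(p-p_c)t>0$, and Hoeffding's inequality bounds the right side
by $e^{-2(p-p_c)^2t}$. This proves part~(3).

\subsection{Finite $x$ GUE Regime}

By (\ref{exact}) the probability in part~(4) is $G_t(x+1,d)$ with
$d=\lfloor qt-x-s\sigma\sqrt t\rfloor+1$. Lemma~4 applies with $n=x+1$,
and the proof of the Theorem is complete.\done

\section{Brownian Motion Representation}

For fixed $x$ the limit has a second description in~\cite{gtw}. We include
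it for completeness; the argument is essentially the one given there.
Put $V_j(r)=\sum_{r'<r}(\epsilon_{j,\,r'+j}-p)$ and
$H_j(r)=h_{r+j}(j)-pr$. Then $H_0=V_0$, and for $j\ge1$ induction on $r$
in (\ref{rule}) gives
\[ H_j(r)=\max_{0\le r'\le r}\{H_{j-1}(r')+V_j(r)-V_j(r')\}. \]
Consequently
\[ h_t(x)-pm=\max_{0=r_{-1}\le r_0\le\cdots\le r_x=m}\;
\sum_{j=0}^x\big(V_j(r_j)-V_j(r_{j-1})\big). \]
Interpolating the independent walks $V_j$ linearly and allowing real $r_j$
changes the right side by at most $2(x+1)$. The maximum is a continuous
function of the paths in the uniform norm, so by Donsker's theorem
$(h_t(x)-pt)/(\sigma\sqrt t)$ converges in distribution to
\[ \max_{0=\tau_{-1}\le\tau_0\le\cdots\le\tau_x=1}\;
\sum_{j=0}^x\big(W_j(\tau_j)-W_j(\tau_{j-1})\big), \]
where the $W_j$ are independent standard Brownian motions. By part~(4)
this functional has distribution function $F_{x+1}^{GUE}$, which is the
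identity of~\cite{gtw} and Baryshnikov~\cite{bary}.

\end{document}
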